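\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Spec}{\textsc{Spec}}
\newcommand{\Ctwo}{\mathsf{C}^2}
\newcommand{\Cthree}{\mathsf{C}^3}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}{\bar{n}}
\newcommand{\cL}{\mathcal{L}}

\title{Association schemes and the spectra of first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric {\em association scheme} is a partition of a complete graph into regular graphs
in which the number of triangles of each kind on an edge depends only on the colour of that edge.
We prove that the existence problem for these objects contains the whole spectrum problem.
A set $S$ is a first-order spectrum if and only if there is a table of polynomials
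whose values at $(N,M)$ are the intersection numbers of a scheme exactly when $N\in S$.
Here $N$ is large and $M$ is the least power of two with $M\geq 2N$.
It follows that, for some fixed number of classes,
deciding whether a scheme with given intersection numbers exists is NEXP-complete.
Hence, without any complexity assumption,
no efficiently checkable feasibility conditions characterise the parameters of association schemes.
\end{abstract}

\section{Introduction}

For a first-order sentence $\phi$, let $\Spec(\phi)$ consist of those $N$
for which $\phi$ has a model with exactly $N$ elements.
Sets of this form are called {\em spectra}.
Kopczy\'nski and Tan~\cite{KT} showed that the spectra of $\Ctwo$,
two-variable logic with counting, are the semilinear sets.
They cut a model into regular and biregular graphs,
and proved that the existence of such graphs is governed by Presburger conditions on their sizes.

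A third variable allows one to count the common neighbours of a pair.
The regular objects that arise then are association schemes,
and the role of the degrees is taken by the intersection numbers.
In this paper we determine how complicated the conditions for their existence are.
We prove that {\em every} first-order spectrum, with no restriction on variables or vocabulary,
is the existence condition of a polynomial family of intersection numbers,
up to finitely many exceptions.
Conversely, every such condition is a spectrum.
The number of classes is constant within a family, and all our schemes are symmetric.

\subsection*{Related works}

Scholz~\cite{Scholz} asked for a characterisation of spectra,
and Asser~\cite{Asser} asked whether they are closed under complement.
Jones and Selman~\cite{JS} and Fagin~\cite{Fagin} proved that
a set of positive integers is a spectrum if and only if, written in binary,
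it belongs to $\mathrm{NE}=\mathrm{NTIME}(2^{O(n)})$.
Asser's question remains open, and it reduces to three-variable sentences~\cite{KT2}.
The survey~\cite{DJMM} gives the history.

For two variables the regular objects are well understood.
The method of~\cite{KT} was extended and simplified in~\cite{BKT,BLT}.
A structure can be built from its complete $\Ctwo$-description in polynomial time~\cite{Otto},
and even in linear time~\cite{KSS}.
For three or more variables, the closest earlier result is due to Grohe~\cite{Grohe}:
the smallest finite model of a complete $k$-variable theory is not recursively bounded
in the number of its types.
That theorem concerns logic without counting, where a theory records only which configurations occur.
We have to prescribe every count exactly, and to do so with a fixed number of colours.
The different question of whether a given graph is determined by its counts is studied in~\cite{LRS}.

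Association schemes were introduced by Bose and Shimamoto~\cite{BS}.
Which parameters are realised is a basic question of the subject.
It includes the existence of strongly regular graphs, projective planes and Hadamard matrices.
Many necessary conditions are known, among them the integrality of multiplicities,
the Krein inequalities and the Bruck--Ryser theorem; see~\cite{BI,BCN}.
Our result is a universality theorem for this question,
in the spirit of Mn\"ev's theorem for point configurations~\cite{Mnev}.

Several ingredients of the proof are borrowed.
Hiding a value as a sum over the edges of a graph is the idea of Cai, F\"urer and Immerman~\cite{CFI},
which was brought to coherent configurations by Evdokimov and Ponomarenko~\cite{EP}.
Our test for non-vanishing is a cup product;
such products encode quadratic equations in~\cite{CKMVW}.
Merging colours along symmetries of the intersection numbers is known as algebraic fusion~\cite{CP}.
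Lemma~\ref{l:space} is a coordinatisation argument of the kind used by Mat\'u\v{s}~\cite{Matus}.

\subsection*{Sketch of our proof}

Two classical examples show the effect of the third variable.
\begin{enumerate}[(Ex.1)]\itemsep=0pt
\item
The complete graph on $n=1+k_1+\cdots+k_d$ vertices splits into regular graphs of degrees $k_1,\ldots,k_d$
if and only if $n$ is even or all $k_i$ are even.
\item
Projective planes of order $N$ correspond to 3-class schemes
whose intersection numbers are certain polynomials in $N$.
The set of possible orders is unknown.
\end{enumerate}
We want a family like (Ex.2) whose set of orders is $\Spec(\phi)$.
So the scheme must contain a model of $\phi$, although none of its counts may depend on that model.

We first replace the model by vectors $w_z$ over $\F$, subject to inequations $L(w)\neq 0$ with $L$ linear.
Each $w_z$ is stored as a sum over the six pairs of a configuration of four points.
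Three points see nothing of it.
Each inequation is enforced by a configuration of sixteen points.
If $L(w)=0$, these points can be placed so that a parity count gives a contradiction.
If $L(w)\neq0$, there is a linear functional $\xi$ with $\xi L(w)=1$, and we use it to build the scheme.
The triangle counts depend on $\xi$ and $w$ only through the value $1$.

Consequently the counts are invariant under all symmetries of the {\em system},
even when its solution has no symmetry at all.
Merging colours along these symmetries leaves a bounded number of colours with polynomial counts.
Finally we show that the merging can be undone, as far as is needed, in any scheme with the same counts.

\subsection*{Outline of the paper}

Section~\ref{s:schemes} states the main result, Theorem~\ref{t:main}, and derives its corollaries.
Section~\ref{s:plan} gives the plan of the proof, which occupies Sections~4--8.
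Section~\ref{s:conclusion} lists some questions that remain.

\section{Association schemes}
\label{s:schemes}

A {\em $d$-class association scheme}, or {\em scheme} for short,
is a finite set $\Omega$ with a surjective colouring $\kappa:\Omega\times\Omega\to\{0,\ldots,d\}$ such that
\begin{itemize}\itemsep=0pt
\item $\kappa(x,y)=\kappa(y,x)$, and $\kappa(x,y)=0$ if and only if $x=y$;
\item the number of $u$ with $\kappa(x,u)=i$ and $\kappa(u,y)=j$ is a number $p^k_{ij}$
that depends only on $i$, $j$ and $k=\kappa(x,y)$.
\end{itemize}
The $p^k_{ij}$ are the {\em intersection numbers}.
For given numbers, the definition is a sentence of $\Cthree$, three-variable logic with counting.
Note that $|\Omega|=\sum_{i,j}p^0_{ij}$.

A {\em table} is an array $(p^k_{ij})$ of integers.
It is {\em realisable} if some scheme has these intersection numbers.
A {\em polynomial table} is such an array of polynomials with integer coefficients.

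\begin{theorem}
\label{t:main}
Let $\phi$ be a first-order sentence and $P$ a unary predicate.
One can compute a number $n_0$ and a polynomial table $T$ in two variables such that,
whenever $N\geq n_0$ and $M-N\geq n_0$, the following are equivalent.
\begin{enumerate}[(a)]\itemsep=0pt
\item The table $T(N,M)$ is realisable.
\item $M$ is a power of two, and $\phi$ has a model of size $M$ in which $P$ has exactly $N$ elements.
\end{enumerate}
\end{theorem}

Let $M_N$ be the least power of two that is at least $2N$.

\begin{corollary}
\label{c:spectra}
A set $S$ of positive integers is a spectrum if and only if there is a polynomial table $T$ such that,
for all sufficiently large $N$,
\[
N\in S \quad\Longleftrightarrow\quad T(N,M_N)\ \mbox{is realisable}.
\]
\end{corollary}
\begin{proof}
If $S=\Spec(\psi)$, with $\psi$ relational,
apply Theorem~\ref{t:main} to the relativisation of $\psi$ to a new predicate $P$.
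Conversely, a scheme with table $T(N,M_N)$ has $N^{O(1)}$ points,
so it can be guessed and checked in time $N^{O(1)}$.
Thus $S\in\mathrm{NE}$, and $S$ is a spectrum by~\cite{JS}.
\end{proof}

Asser's problem is therefore equivalent to the following question.
Is there, for every polynomial table $T$, another one $T'$ such that for all large $N$
exactly one of $T(N,M_N)$ and $T'(N,M_N)$ is realisable?

\begin{corollary}
\label{c:nexp}
There is a number $d$ such that realisability of $d$-class tables, written in binary,
is $\mathrm{NEXP}$-complete under polynomial-time reductions.
In particular, it belongs neither to $\mathrm{NP}$ nor to $\mathrm{coNP}$.
\end{corollary}
\begin{proof}
For membership, guess the scheme.
By padding, $\mathrm{NE}$ contains an $\mathrm{NEXP}$-complete set of numbers.
This set is a spectrum, and $N\mapsto T(N,M_N)$ is the required reduction,
after finitely many values are corrected.
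By the nondeterministic time hierarchy theorem, $\mathrm{NEXP}\not\subseteq\mathrm{NP}$.
If $\mathrm{NEXP}\subseteq\mathrm{coNP}$, then $\mathrm{NEXP}=\mathrm{EXP}$ is closed under complement,
and hence contained in $\mathrm{NP}$, which is impossible.
\end{proof}

So every necessary condition that can be tested in polynomial time
is satisfied by infinitely many unrealisable $d$-class tables.

\begin{corollary}
There is a number $d$ for which it is undecidable whether a given $d$-class polynomial table in one variable
is realisable at some natural number.
\end{corollary}
\begin{proof}
Trakhtenbrot's encoding of computations~\cite{Trakh} gives a fixed sentence $\phi$ for which it is undecidable,
given $N$, whether $\phi$ has a finite model with $|P|=N$.
Relativise $\phi$ to a new predicate that is required to contain $P$,
so that models can be padded to any larger size.
Then consider $T(N,N+n_0+X)$ as a table in $X$.
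\end{proof}

\section{The plan for the proof of Theorem~\ref{t:main}}
\label{s:plan}

\begin{itemize}\itemsep=0pt
\item Section~\ref{s:systems} translates $\phi$ into a system of inequations $\Sigma$.
\item Section~\ref{s:table} defines a polynomial table $T_\Sigma$ and states two theorems about it.
Theorem~\ref{t:build} turns a solution of $\Sigma$ into a scheme,
and Theorem~\ref{t:decode} turns a scheme into a solution.
\item Section~\ref{s:proof} deduces Theorem~\ref{t:main}.
\item Sections~\ref{s:build} and~\ref{s:decode} prove Theorems~\ref{t:build} and~\ref{t:decode}.
They can be read independently.
\end{itemize}

\section{Systems of inequations}
\label{s:systems}

Let $V$ be a vector space over $\F$ with $M$ elements, and let $U=V^{t}\times\F^{t'}$.
An element of $U$ has $t$ {\em vector entries} and $t'$ {\em bits}.
A {\em test} on $U^s$ is a linear map each of whose components is
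either a sum of some vector entries or a sum of some bits.
Its description does not depend on $V$.

A {\em system} $\Sigma$ consists of numbers $s,t,t'$,
tests $K_1,\ldots,K_s$ on $U$, called {\em keys},
and a finite set $\cL$ of tests on $U^s$.
Let $X_1,\ldots,X_s$ be disjoint sets of sizes $\vn=(n_1,\ldots,n_s)$.
A {\em solution of size $(\vn,M)$} is a family $w$ of elements $w_z\in U$,
for $z\in X_1\cup\cdots\cup X_s$, such that
\begin{align*}
K_a(w_z+w_{z'})&\neq 0 &&\mbox{for every $a$ and every 2-element set } \{z,z'\}\subseteq X_a,\\
L(w_{z_1},\ldots,w_{z_s})&\neq 0 &&\mbox{for every } L\in\cL \mbox{ and } (z_1,\ldots,z_s)\in X_1\times\cdots\times X_s.
\end{align*}
Each of these conditions is an {\em inequation} $C$, which we write as $L_C(w)\neq0$.
Its {\em scope} is $\{z,z'\}$ or $\{z_1,\ldots,z_s\}$, respectively.

\begin{theorem}
\label{t:system}
From $\phi$ and $P$ one can compute a number $\nu\geq1$ and a system $\Sigma$ with $s=5$
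such that the following holds for every power of two $M$ and every $0<N<M$.
The sentence $\phi$ has a model of size $M$ with $|P|=N$ if and only if
$\Sigma$ has a solution of size $((M^\nu,M^\nu,M-1,N,M-N),M)$.
\end{theorem}
\begin{proof}
We may assume that $\phi$ is relational, uses only $\neg,\wedge,\exists$ and the variables $x_1,\ldots,x_\nu$,
and has $P(x_1)$ as a subformula.
An element of $U$ has vector entries $\bar v=(v_1,\ldots,v_\nu)$,
a vector entry $v_\chi$ for each existential subformula $\chi$,
a bit $b_\theta$ for each subformula $\theta$, and one more bit $b_*$.
The keys $K_1,K_2$ return $\bar v$, and $K_3,K_4,K_5$ return $v_1$.
Superscripts distinguish the five arguments of a test in $\cL$.

Such a test forbids a conjunction of homogeneous linear equations.
We first forbid $b^1_*=0$, after which the constant $1$ is available in equations between bits.
Then we forbid each of the following.
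\begin{enumerate}[(1)]\itemsep=0pt
\item $v^3_1=0$.
\item $\bar v^1=\bar v^2$ and $b^1_\theta\neq b^2_\theta$, for any $\theta$.
\item Any values of the bits $b^1$ that violate the truth table of $\neg$ or $\wedge$.
\item For atoms $\theta=R(x_{i_1},\ldots,x_{i_k})$ and $\theta'=R(x_{j_1},\ldots,x_{j_k})$:
$v^1_{i_l}=v^2_{j_l}$ for all $l$, and $b^1_\theta\neq b^2_{\theta'}$.
\item For $\theta=(x_i=x_j)$:
$v^1_i=v^1_j$ and $b^1_\theta=0$; also $v^1_i+v^1_j=v^3_1$ and $b^1_\theta=1$.
\item For $\chi=\exists x_i\,\theta$, when $\bar v^1$ and $\bar v^2$ agree outside position $i$:
$b^1_\chi=0$ and $b^2_\theta=1$; also $v^2_i=v^1_\chi$, $b^1_\chi=1$ and $b^2_\theta=0$.
\item $v^1_1=v^4_1$ and $b^1_{P(x_1)}=0$; also $v^1_1=v^5_1$ and $b^1_{P(x_1)}=1$.
\item $b^1_\phi=0$.
\end{enumerate}
In a solution the keys within each $X_a$ are distinct.
So $X_1$ and $X_2$ each list every $\bar v\in V^\nu$ exactly once,
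and by~(2) they attach the same truth values to it.
By~(1), $X_3$ lists all non-zero vectors.
By~(4), the truth values of the atoms come from a structure on $V$.
By induction, using (3), (5) and~(6), all truth values are correct in this structure.
It satisfies $\phi$ by~(8).
By~(7), $P$ has at least $N$ elements and its complement has at least $M-N$.

Conversely, identify the universe of a model with $V$.
Let $X_1$ and $X_2$ list all assignments, with their truth values and with witnesses $v_\chi$ for the true $\chi$.
Let $X_3,X_4,X_5$ list the non-zero vectors, $P$ and its complement.
With $b_*=1$ this is a solution.
\end{proof}

\section{The table of a system}
\label{s:table}

\subsection{Cycles of $K_4$}

Let $E$ be the edge set of the complete graph on $\{0,1,2,3\}$, and let $\eps=\{0,1\}$.
The {\em star} of a vertex consists of its three edges.
A {\em cycle} is a function $E\to\F$ whose sum over every star is zero.
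The cycles form a 3-dimensional space $Z$.
We view elements of $Z\otimes U$ as functions $E\to U$,
and elements of $Z\otimes Z$ as functions $E\times E\to\F$.
Their sums over stars vanish, in each argument.

A {\em cell} is a pair $ij$ with $i,j\in\{0,1,2,3\}$.
Let $W$ be the group of all sets of cells of even cardinality, under symmetric difference.
We identify $\delta\in W$ with its characteristic vector $(\delta_{ij})$.
For $b=1,2$, let $E_b(\delta)$ be the set of edges that contain the $b$-th coordinate of every cell of $\delta$.
Thus $E_b(\delta)$ is $E$, a star, a single edge or empty, and
\[
(e,f)\in E_1(\delta)\times E_2(\delta)\quad\Longleftrightarrow\quad\delta\subseteq e\times f.
\]
Note that $E_b(\delta)\cap E_b(\delta')\subseteq E_b(\delta+\delta')$.
Let $\pi_b(\delta)$ be the parity of the number of cells of $\delta$ whose $b$-th coordinate is $0$.
A {\em $b$-lift} of $\delta$ is a cycle that agrees on $E_b(\delta)$ with $\pi_b(\delta)1_\eps$,
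where $1_\eps$ is the indicator function of the edge $\eps$.

\begin{lemma}
\label{l:cycles}
Let $\delta,\delta'\in W$ and $b\in\{1,2\}$.
\begin{enumerate}[(a)]\itemsep=0pt
\item A cycle vanishing on $E_b(\delta)\cap E_b(\delta')$ is the sum of
a cycle vanishing on $E_b(\delta)$ and one vanishing on $E_b(\delta')$.
\item An element of $Z\otimes Z$ vanishing on $E_1(\delta+\delta')\times E_2(\delta+\delta')$ is the sum of
one vanishing on $E_1(\delta)\times E_2(\delta)$ and one vanishing on $E_1(\delta')\times E_2(\delta')$.
\item There are $b$-lifts of $\delta$ and of $\delta'$ whose sum is a $b$-lift of $\delta+\delta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a set $J$ of vertices, let $Z_J$ be spanned by the triangles that omit a vertex of $J$.
Any three triangles are independent.
Comparing dimensions, $Z_J$ is the space of cycles that vanish on all edges containing $J$.
Now (a) follows from $Z_{J\cup J'}=Z_J+Z_{J'}$.
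So does~(b), because the tensors vanishing on $E_1(\delta)\times E_2(\delta)$ form the space
$Z_I\otimes Z+Z\otimes Z_J$, where $I$ and $J$ are the two projections of $\delta$.

Every $\delta$ has a $b$-lift.
Indeed, if all its cells have the same $b$-th coordinate, then $\pi_b(\delta)=0$;
otherwise $E_b(\delta)$ has at most one edge.
Take any $b$-lifts of $\delta$, $\delta'$ and $\delta+\delta'$.
Since $\pi_b$ is additive, their sum vanishes on $E_b(\delta)\cap E_b(\delta')$.
Split it by~(a) and add the two parts to the first two lifts. This proves~(c).
\end{proof}

For each $(\delta,\delta')$ fix 1-lifts $\alpha,\alpha'$ and 2-lifts $\beta,\beta'$ of $\delta,\delta'$ as in~(c).
Let $\zeta_0$ be the triangle on $\{0,1,2\}$, and define two elements of $Z\otimes Z$:
\[
Q(\delta,\delta')=(\delta_{00}\delta'_{11}+\delta_{01}\delta'_{10})\,\zeta_0\otimes\zeta_0,
\qquad
c(\delta,\delta')=\alpha'\otimes\beta+Q(\delta,\delta').
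\]
The term $\alpha'\otimes\beta$ will enforce the inequations.
The bilinear term $Q$ will make the scheme symmetric.

\begin{lemma}
\label{l:twist}
Let $e=\{i,i'\}$ and $f=\{j,j'\}$, with $i<i'$ and $j<j'$.
\begin{enumerate}[(a)]\itemsep=0pt
\item If $\delta\subseteq e\times f$ has 1-lift $\alpha$ and 2-lift $\beta$,
then $\alpha\otimes\beta+Q(\delta,\delta)$ vanishes at $(e,f)$.
\item The value of $c(\{ij,ij'\},\{ij',i'j'\})+c(\{ij,i'j\},\{i'j,i'j'\})$ at $(e,f)$
is $1$ if $e=f=\eps$, and $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta,\delta'\subseteq e\times f$, let $\alpha'$ be a 1-lift of $\delta'$, and let $\beta$ be a 2-lift of $\delta$.
Unless $e=f=\eps$, we have $\alpha'(e)\beta(f)=0$,
and $Q(\delta,\delta')=0$ because $e\times f$ contains neither $\{00,11\}$ nor $\{01,10\}$.
If $e=f=\eps$, the value of $\alpha'\otimes\beta+Q(\delta,\delta')$ at $(e,f)$ is
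\[
(\delta'_{00}+\delta'_{01})(\delta_{00}+\delta_{10})+\delta_{00}\delta'_{11}+\delta_{01}\delta'_{10}.
\]
For $\delta'=\delta$ this is $0$, since $\delta_{11}=\delta_{00}+\delta_{01}+\delta_{10}$.
For the two terms in~(b) it is $0$ and $1$.
\end{proof}

\subsection{Colours and formal triangles}

Fix a system $\Sigma$, the space $V$ and the sets $X_a$. We do not assume that a solution exists.

An {\em $a$-root} is a vector $z-z'$, with $z\neq z'$,
in the real space with orthonormal basis $X_a$. Its {\em members} are $z$ and $z'$.
A {\em site} $\sigma$ is a choice of an $a$-root for every $a$.
We say that $z$ is {\em at} $\sigma$ if it is a member of one of these roots,
and that an inequation is at $\sigma$ if its whole scope is.
Put $q=6(st+1)$ and
\[
Y=V^q\times\prod_z (Z\otimes U)\times\prod_C (Z\otimes Z),
\]
where $z$ ranges over $X_1\cup\cdots\cup X_s$ and $C$ over the inequations.
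We write elements of $Y$ as $g=(r,h,m)$.
The part $r$ will serve as a ruler against which the vector entries of $h$ are measured.
Let $Y_\sigma$ be the subgroup in which $h_z$ and $m_C$ vanish for all $z$ and $C$ not at $\sigma$.
We regard $c(\delta,\delta')$ as the element of $Y$ with $r=0$, $h=0$ and every $m_C$ equal to $c(\delta,\delta')$.

Apply $L_C$ to $h$ edge by edge.
If $\xi$ is a linear functional on the target of $L_C$, then $\xi L_C(h)$ is a cycle.
A {\em shear} is a composition of linear maps of $Y$ of the form
\[
m_C\ \mapsto\ m_C+\zeta\otimes\xi L_C(h)\qquad(\zeta\in Z),
\]
where all other components are unchanged.

For sites $\sigma,\sigma'$ and $\delta\in W$, let $H(\sigma,\sigma',\delta)$ be the subgroup of all $(r,h,m)$ such that
\begin{itemize}\itemsep=0pt
\item $r=0$;
\item $h_z$ vanishes on $E_2(\delta)$ for every $z$ at both sites;
\item $m_C$ vanishes on $E_1(\delta)\times E_2(\delta)$ for every $C$ at both sites.
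\end{itemize}
This subgroup is preserved by shears.
A {\em label} is a tuple $(\sigma,\sigma',\delta,[g])$,
where $[g]$ is the orbit of the coset $g+H(\sigma,\sigma',\delta)$ under the shears.
So a label records $r$, the restrictions of $h$ named above, and, up to shears, those of $m$.

Let $\Gamma$ be the group generated by $\mathrm{GL}(V)$, the permutations of each $X_a$,
and, for each $a$, the map that negates the $a$-root of every site and acts trivially on $Y$.
It acts on labels, leaving $\delta$ unchanged.
A {\em colour} is an orbit of $\Gamma$ on labels.
Colour $0$ consists of the labels $(\sigma,\sigma,\emptyset,[0])$.

Any two $a$-roots can be exchanged by a permutation that fixes their common members,
followed if necessary by negation. Hence
\begin{equation}
\label{eq:sym}
(\sigma,\sigma',\delta,[g])\ \mbox{ and }\ (\sigma',\sigma,\delta,[g])\ \mbox{ have the same colour.}
\end{equation}

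A {\em formal triangle} consists of a {\em base} $(\sigma,\sigma'',\delta+\delta',[g])$ and two {\em sides}
\[
(\sigma,\sigma',\delta,[g'])\qquad\mbox{and}\qquad(\sigma',\sigma'',\delta',[g+g'+c(\delta,\delta')]).
\]
Fix a base of colour $k$ and a representative $g$.
Define $p^k_{ij}$ to be the number of triples $(\sigma',\delta,g')$, with $g'\in Y_{\sigma'}$,
for which the sides have colours $i$ and $j$.

\begin{lemma}
\label{l:poly}
The number $p^k_{ij}$ depends neither on the base nor on $g$.
One can compute from $\Sigma$ a number $n_0\geq100$ and a polynomial table $T_\Sigma$ such that,
for $n_1,\ldots,n_s,M\geq n_0$, the list of colours does not depend on $(\vn,M)$
and $(p^k_{ij})=T_\Sigma(\vn,M)$.
Every entry of $T_\Sigma$ is either the zero polynomial or is positive whenever all arguments are at least $n_0$.
\end{lemma}
\begin{proof}
Fix $\sigma'$, $\delta$ and the two side labels.
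The sides depend only on the projection of $g'$ to $Y_{\sigma'}$,
so we may count all $g'\in Y$ and divide by the index of $Y_{\sigma'}$.
If $g$ is changed by a shear, apply the same shear to $g'$; it fixes $c(\delta,\delta')$.
Next, we have
\[
H(\sigma,\sigma'',\delta+\delta')\ \subseteq\ H(\sigma,\sigma',\delta)+H(\sigma',\sigma'',\delta').
\]
For a component at all three sites this is Lemma~\ref{l:cycles}(a,b).
Any other component of $h$ or $m$ is unrestricted in one of the two summands.
So if $g$ is changed by an element of the left side, split that element and add its first part to $g'$.
In both cases we obtain a bijection that preserves the sides.
Finally, $\Gamma$ maps formal triangles to formal triangles. This proves the first claim.

The orbit of a tuple of vectors under $\mathrm{GL}(V)$ is determined by its linear relations.
The effect of shears on $m$ is determined by the bits of $h$ and the linear relations among its vector entries.
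So a colour has a finite description: the equalities among the members of two sites, $\delta$,
boundedly many bits, and the linear relations among boundedly many vectors.
For large $\vn$ and $M$ the same descriptions occur.

To count triples, choose the members of $\sigma'$ one at a time.
Each is either a specified earlier element or a new one, and a new one can be chosen in $n_a-l$ ways for some constant $l$.
Then choose $\delta$, the bits of $g'$, and the vector entries of $g'$ with respect to a basis of $Z$.
Each vector is either a specified combination of earlier vectors, including those of $g$ at $\sigma''$,
or lies outside their span, which gives $M-2^l$ choices for some constant $l$.
The pattern of these choices determines the colours of the sides.
Thus $p^k_{ij}$ is a computable, possibly empty, sum of products of factors $n_a-l$ and $M-2^l$.
\end{proof}

\begin{theorem}
\label{t:build}
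Let $n_1,\ldots,n_s,M\geq n_0$.
If $\Sigma$ has a solution of size $(\vn,M)$, then $T_\Sigma(\vn,M)$ is realisable.
\end{theorem}

\begin{theorem}
\label{t:decode}
Let $n_1,\ldots,n_s,M\geq n_0$ be integers.
If $T_\Sigma(\vn,M)$ is realisable, then $M$ is a power of two and $\Sigma$ has a solution of size $(\vn,M)$.
\end{theorem}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

Take $\Sigma$ and $\nu$ from Theorem~\ref{t:system}, take $n_0$ from Lemma~\ref{l:poly}, and put
\[
T(N,M)=T_\Sigma\big((M^\nu,M^\nu,M-1,N,M-N),M\big).
\]
If $N,M-N\geq n_0$, then all the arguments on the right are at least $n_0$.
Theorems~\ref{t:system} and~\ref{t:build} show that (b) implies~(a).
Theorems~\ref{t:decode} and~\ref{t:system} show that (a) implies~(b). \qed

\section{Proof of Theorem~\ref{t:build}}
\label{s:build}

Let $w$ be a solution. For each $C$ choose a linear functional $\xi_C$ with $\xi_CL_C(w)=1$.
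For a cycle $\beta$, write $\beta\otimes w$ for the family $(\beta\otimes w_z)_z$. Then
\begin{equation}
\label{eq:one}
\xi_CL_C(\beta\otimes w)=\beta .
\end{equation}

The points are the triples $x=(\sigma,\omega,(r,h,m))$,
where $\sigma$ is a site, $\omega\in W$ and $(r,h,m)\in Y_\sigma$.
Let $x'=(\sigma',\omega+\delta,(r',h',m'))$ be a second point.
Choose a 1-lift $\alpha$ and a 2-lift $\beta$ of $\delta$, and put
\[
g(x,x')=\Big(r+r',\ \ h+h'+\beta\otimes w,\ \
\big(m_C+m'_C+\alpha\otimes\xi_CL_C(h)+Q(\omega,\delta)\big)_C\Big).
\]
Other lifts change this by an element of $H(\sigma,\sigma',\delta)$.
Let $\kappa(x,x')$ be the colour of the label $(\sigma,\sigma',\delta,[g(x,x')])$.
Every label occurs, since $r',h',m'$ can be chosen freely in this order.
For $\delta=\emptyset$ both lifts are zero, so $\kappa(x,x')=0$ exactly when $x=x'$.

Write $\hat h=h+h'+\beta\otimes w$ for the middle part of $g(x,x')$.

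\medskip\noindent{\em Symmetry.}
The elements $g(x,x')$ and $g(x',x)$ differ only in their last parts.
By~(\ref{eq:one}), the difference at $C$ is
\[
\alpha\otimes\xi_CL_C(h+h')+Q(\delta,\delta)
\;=\;\alpha\otimes\xi_CL_C(\hat h)+\big(\alpha\otimes\beta+Q(\delta,\delta)\big).
\]
The first term is the effect of a shear.
The second vanishes on $E_1(\delta)\times E_2(\delta)$ by Lemma~\ref{l:twist}(a).
So $[g(x,x')]=[g(x',x)]$, and $\kappa$ is symmetric by~(\ref{eq:sym}).

\medskip\noindent{\em Intersection numbers.}
Fix points $x$ and $x''$, a site $\sigma'$ and $\delta\in W$.
Write the second component of $x''$ as $\omega+\delta+\delta'$,
and let $x'$ range over the points $(\sigma',\omega+\delta,\cdot)$.
Take the lifts fixed for $(\delta,\delta')$.
Use $\alpha,\beta$ for the pair $(x,x')$, use $\alpha',\beta'$ for $(x',x'')$, and use their sums for $(x,x'')$.
The first two parts of $g(x,x')+g(x',x'')+g(x,x'')$ are then zero.
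By~(\ref{eq:one}) and the bilinearity of $Q$, its component at $C$ is
\[
\alpha'\otimes\xi_CL_C(h+h')+Q(\delta,\delta')
\;=\;\alpha'\otimes\xi_CL_C(\hat h)+c(\delta,\delta').
\]
Let $g=g(x,x'')$, and let $g'$ be obtained from $g(x,x')$ by the shear
that adds $\alpha'\otimes\xi_CL_C(\hat h)$ at every $C$. We get
\[
[g(x,x')]=[g'] \qquad\mbox{and}\qquad g(x',x'')=g+g'+c(\delta,\delta').
\]
So the labels of $(x,x')$ and $(x',x'')$ are the sides of the formal triangle given by $(\sigma',\delta,g')$.

The map that sends $(r',h',m')$ to the projection of $g'$ to $Y_{\sigma'}$ is a bijection of $Y_{\sigma'}$:
it translates $r'$ and $h'$, and adds to $m'$ a function of $h'$.
Summing over $\sigma'$ and $\delta$, the number of $x'$ with $\kappa(x,x')=i$ and $\kappa(x',x'')=j$
is $p^k_{ij}$, where $k=\kappa(x,x'')$. \qed

\section{Proof of Theorem~\ref{t:decode}}
\label{s:decode}

Let $(\Omega,\kappa)$ be any scheme with table $T_\Sigma(\vn,M)$.
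We say that a pair $(x,y)$ {\em asserts} a $\Gamma$-invariant property of labels
if the labels of colour $\kappa(x,y)$ have that property.
By Lemma~\ref{l:poly}, the non-zero entries of the table are those that come from formal triangles.
This gives two principles.
\begin{enumerate}[(T1)]\itemsep=0pt
\item The colours of any three points are the colours of a formal triangle.
\item If a formal triangle has a base of colour $\kappa(x,y)$ and sides of colours $i,j$,
then there is a point $u$ with $\kappa(x,u)=i$ and $\kappa(u,y)=j$.
\end{enumerate}
In a formal triangle, the parts $r$ and $h$ of the three labels are simply the differences of
three elements $0,g',g$ of $Y$, suitably restricted.
Over a given base, the middle site $\sigma'$, the set $\delta$ and the middle element $g'$ are arbitrary.
Until Subsection~\ref{ss:final}, our uses of (T1) and (T2) need nothing more.

We also need two counts.
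Among all triples $(\sigma',\delta,g')$, each $a$-root occurs equally often, and so does each value of $r$.
The resulting identities between the entries of $T_\Sigma$ hold for all large $\vn$ and all large powers of two $M$.
Hence they are polynomial identities, and they apply to $\Omega$.

\subsection{Recovering the sites}

\begin{lemma}
\label{l:sites}
There are sets $X_a$ of size $n_a$, and for each point $x$ a site $\sigma(x)$ and a {\em position} $\omega(x)\in W$,
with the following property.
A label of colour $\kappa(x,y)$ has $\delta=\omega(x)+\omega(y)$,
and for every $a$ its two $a$-roots have the same inner product as those of $\sigma(x)$ and $\sigma(y)$.
Every combination of a site and a position occurs.
\end{lemma}
\begin{proof}
The colour of $(x,y)$ determines an element $\delta(x,y)\in W$, which is additive on triangles by~(T1).
Put $\omega(x)=\delta(o,x)$ for a fixed point $o$.

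Fix $a$ and let $n=n_a$.
Let $G(x,y)$ be the inner product of the $a$-roots in a label of colour $\kappa(x,y)$.
For $a$-roots $\rho,\rho''$ we have
$\sum_{\rho'}\langle\rho,\rho'\rangle\langle\rho',\rho''\rangle=2n\langle\rho,\rho''\rangle$,
where $\rho'$ ranges over the $n(n-1)$ roots.
So the first count gives $G^2=\frac{2|\Omega|}{n-1}\,G$.
The matrix $G$ is symmetric and has trace $2|\Omega|$.
It is therefore the Gram matrix of vectors of squared length $2$ that span a space of dimension $n-1$.
Each vector is shared by $|\Omega|/(n(n-1))$ points, so there are $n(n-1)$ distinct vectors.

By (T2), this set of vectors is closed under negation,
and any two of its vectors are both non-orthogonal to some third one.
If $\langle\rho,\rho'\rangle=1$, then (T2) gives a vector with inner products $1$ and $-1$ with them,
and such a vector must be $\rho-\rho'$.
So the vectors form an irreducible root system with a single root length.
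By the classification of root systems~\cite[\S11.4]{Humphreys},
such a system of rank $n-1>8$ is $A_{n-1}$ or $D_{n-1}$.
The latter has $2(n-1)(n-2)>n(n-1)$ roots.
So we have $A_{n-1}$, which is the set of $a$-roots over an $n$-element set.

Finally, given $x,y$ and $a$, (T2) provides a point at any position
with the $a$-root of $y$ and all other roots of $x$.
\end{proof}

\subsection{Recovering the vector space}

For $\lambda\in\F^q$ and $r\in V^q$, write $\lambda r=\sum_l\lambda_lr_l$.

\begin{lemma}
\label{l:space}
There are a vector space $V$ over $\F$ with $M$ elements and a surjection $r:\Omega\to V^q$ such that
$(x,y)$ asserts $\lambda r=0$ if and only if $\lambda r(x)=\lambda r(y)$.
\end{lemma}
\begin{proof}
Write $x\sim_\lambda y$ if $(x,y)$ asserts $\lambda r=0$.
These are equivalence relations by~(T1),
and $\sim_\lambda$ and $\sim_{\lambda'}$ together imply $\sim_{\lambda+\lambda'}$.
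By (T2) and induction, classes chosen for linearly independent $\lambda$'s always have a common point.
For $\lambda\neq0$ there are $M$ classes, by the second count.

Fix a point $o$, and let $\lambda,\lambda'$ be distinct and non-zero.
On the $\sim_{\lambda+\lambda'}$-class of $o$, the relations $\sim_\lambda$ and $\sim_{\lambda'}$ coincide,
and all their classes are represented.
This gives a bijection between $\Omega/{\sim_\lambda}$ and $\Omega/{\sim_{\lambda'}}$.
For independent $\lambda,\lambda',\lambda''$ the three bijections are compatible,
because every $\sim_\lambda$-class contains a point related to $o$ by both
$\sim_{\lambda+\lambda'}$ and $\sim_{\lambda'+\lambda''}$.
For dependent ones, compatibility follows by passing through a fourth element outside their span.

So we may identify all these quotients with one set $V$.
We obtain maps $F_\lambda:\Omega\to V$ with a common value $0=F_\lambda(o)$, such that
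\begin{equation}
\label{eq:F}
F_\lambda(x)=F_{\lambda'}(x)\quad\Longleftrightarrow\quad F_{\lambda+\lambda'}(x)=0 .
\end{equation}
For each independent pair $(\lambda,\lambda')$, the value of $F_{\lambda+\lambda'}$ is a function of
the values of $F_\lambda$ and $F_{\lambda'}$. This defines a binary operation on $V$.
If $\lambda,\lambda',\lambda''$ are independent, then by~(\ref{eq:F}) a point with $F_{\lambda'}=F_{\lambda''}$
also has $F_{\lambda+\lambda'}=F_{\lambda+\lambda''}$.
So the operation is unchanged when one element of the pair is replaced by an element outside the span of the pair.
As $q\geq6$, all ordered pairs give the same operation $+$.

In particular $+$ is commutative.
It is associative because three independent $F_\lambda$ take arbitrary values.
By~(\ref{eq:F}), $v+v=0$ and $v+0=v$.
Let $r$ list the $F_\lambda$ for the standard basis of $\F^q$.
\end{proof}

In particular, $M$ is a power of two.

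\subsection{Recovering the differences}

Given a label, let $h^a:E_2(\delta)\to U$ be the restriction of the sum of the $h_z$
over those $z\in X_a$ that are at both sites.
The colour determines the bits of the tuple $(r,h^1,\ldots,h^s)$ and the linear relations among its vector entries.
We call the edges in $E_2(\omega(x)+\omega(y))$ {\em visible} for $(x,y)$.

Write $x\approx y$ if $(x,y)$ asserts that the two sites are equal, that $\delta=\emptyset$,
and that $h_z=0$ for every $z$ at this site.
This is an equivalence relation by~(T1).
By~(T2), $r$ maps each of its classes onto $V^q$.

\begin{lemma}
\label{l:diff}
There are functions $\Delta_a(x,y)=\Delta_a(y,x)$ from the visible edges to $U$,
depending only on the $\approx$-classes of $x$ and $y$, such that
\[
\big(r(x)+r(y),\ \Delta_1(x,y),\ldots,\Delta_s(x,y)\big)
\]
has the same bits and linear relations as $(r,h^1,\ldots,h^s)$ has in the labels of colour $\kappa(x,y)$.
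\end{lemma}
\begin{proof}
Fix two $\approx$-classes, and let $x$ and $y$ range over them.
By (T1), the bits of the $h^a$ and the linear relations among their vector entries are the same for all these pairs.
This defines the bits of $\Delta_a$.

Let $\varphi$ be a formal sum of vector entries of $h^1,\ldots,h^s$.
For $\lambda\neq0$, let $B_\lambda$ be the set of pairs $(x,y)$ that assert $\varphi=\lambda r$.
By (T2), every $x$ and every $y$ occurs in such a pair.
By (T1), if $(x,y)\in B_\lambda$, then $(x,y')\in B_\lambda$ exactly when $\lambda r(y')=\lambda r(y)$,
and likewise in the first argument.
So there is a permutation $\tau_\lambda$ of $V$ such that $B_\lambda$ is defined by
$\lambda r(y)=\tau_\lambda(\lambda r(x))$.

Let $\lambda,\lambda'$ be distinct and non-zero, and let $v,v'\in V$.
Choose $x$ at which $\lambda r,\lambda'r$ take the values $v,v'$,
and $y$ at which they take the values $\tau_\lambda(v),\tau_{\lambda'}(v')$.
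Then $(x,y)$ asserts $\lambda r=\varphi=\lambda'r$.
By Lemma~\ref{l:space}, $v+\tau_\lambda(v)=v'+\tau_{\lambda'}(v')$.
Hence all the $\tau_\lambda$ are the translation by a single vector $v_\varphi$. That is,
\[
(x,y)\mbox{ asserts }\varphi=\lambda r\quad\Longleftrightarrow\quad v_\varphi=\lambda(r(x)+r(y)).
\]
This also holds for $\lambda=0$.
Indeed, in that case neither side depends on the pair, so we may take $r(x)=r(y)$ and use any non-zero $\lambda$.
Choosing a pair that asserts both $\varphi=r_1$ and $\varphi'=r_2$ shows that
$v_{\varphi+\varphi'}=v_\varphi+v_{\varphi'}$.
So the vectors $v_\varphi$, for single entries $\varphi$, serve as the vector entries of the $\Delta_a$.
The definition is symmetric because $\kappa$ is.
\end{proof}

It follows that each $\Delta_a(x,y)$ is the restriction of an element of $Z\otimes U$.

Call three points {\em $a$-aligned} if their $a$-roots are equal,
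or if these roots contain a common member and their other three members are distinct.
This can be read from the colours.
In the first case the three inner products are $2$.
In the second they are $\pm1$ with product $+1$,
whereas three roots on the three pairs of a 3-element set give the product $-1$.

\begin{lemma}
\label{l:rules}
The functions $\Delta_a$ have the following properties.
\begin{enumerate}[(a)]\itemsep=0pt
\item If $x,u,y$ are $a$-aligned, then $\Delta_a(x,u)+\Delta_a(u,y)=\Delta_a(x,y)$
on the edges visible for all three pairs.
\item Let $u$ and $x$ have the same position.
For each $a$ such that their $a$-roots have a common member, let $\eta_a\in Z\otimes U$ be given.
Then some $x'$ with the site and position of $x$ has $\Delta_a(u,x')=\eta_a$ for all these $a$.
\item Let $x$ and $y$ have the same $a$-root $z-z'$.
Let $u,u'$ have the position of $x$, and let their $a$-roots share with $z-z'$ only $z$ and only $z'$, respectively.
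If $\Delta_a(x,u)=\Delta_a(x,u')=0$, then $\Delta_a(x,y)=\Delta_a(u,y)+\Delta_a(u',y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In a formal triangle with the same colours, the three labels have the same common members in $X_a$.
So $h^a$ is additive there, which settles the bits.
For a vector entry $\varphi$, move $u$ and then $y$ within their $\approx$-classes
until $(x,u)$ and $(u,y)$ both assert $\varphi=r_1$.
By (T1), so does $(x,y)$. The claim follows because $r_1(x)+r_1(y)$ is additive.

(b) With respect to a basis of $Z$, the $\eta_a$ have at most $3st\leq q$ vector entries.
Move $u$ within its $\approx$-class until $r(u)+r(x)$ begins with the list of these entries.
By (T2), there is $x'$ with the site, position and $r$-value of $x$ such that $(u,x')$ asserts the following:
the $h^a$ have the prescribed bits, and their vector entries are the corresponding entries of $r$.

(c) Fix an edge $f$ visible for $(x,y)$.
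Let $\mathcal U$ be the set of points $v$ at the position of $x$ such that
the $a$-root of $v$ shares exactly one member with $z-z'$ and $\Delta_a(x,v)=0$.
Suppose that $v,v'\in\mathcal U$ share the same member with $z-z'$.
If their other members differ, then (a) gives $\Delta_a(v,v')=0$, and then $\Delta_a(v,y)=\Delta_a(v',y)$.
Otherwise the same equality follows by passing through a third point of $\mathcal U$, supplied by~(b).
So $\Delta_a(v,y)(f)$ takes on $\mathcal U$ just the values $D=\Delta_a(u,y)(f)$ and $D'=\Delta_a(u',y)(f)$.

By (T2), we can move $y$ within its $\approx$-class until, for some bit strings $b_1,b_2$, the pair $(x,y)$ asserts:
the values at $f$ of $h$ at the two members of the $a$-root are
$(r_1,\ldots,r_t,b_1)$ and $(r_{t+1},\ldots,r_{2t},b_2)$, in some order.
Let $D_1,D_2\in U$ be these two expressions evaluated at $r(x)+r(y)$.
Then $\Delta_a(x,y)(f)=D_1+D_2$.
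Every $v\in\mathcal U$ can be moved within its $\approx$-class so that $r(v)=r(x)$.
Then (T1) gives $\Delta_a(v,y)(f)\in\{D_1,D_2\}$, and by (T2) both values occur.
Hence $\{D,D'\}=\{D_1,D_2\}$, and so $D+D'=D_1+D_2$.
\end{proof}

\subsection{Defining the solution}

For a cell $ij$, let $\omega_{ij}=\{00\}+\{ij\}\in W$.
For points $x_0,\ldots,x_3$ at the positions $\omega_{00},\ldots,\omega_{03}$, put
\[
S_a(x_0,\ldots,x_3)=\sum_{j<j'}\Delta_a(x_j,x_{j'})(\{j,j'\})\ \in\ U.
\]
For $z\in X_a$, the four points form a {\em $z$-frame} if their $a$-roots all contain $z$
and their other four members are distinct.

\begin{lemma}
\label{l:frames}
$S_a$ takes the same value $w_z$ on all $z$-frames.
If all four points have the $a$-root $z-z'$, then $S_a=w_z+w_{z'}$.
\end{lemma}
\begin{proof}
In a $z$-frame, replace $x_j$ by a point $x'_j$ at the same position
whose $a$-root consists of $z$ and a member not yet used.
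By Lemma~\ref{l:rules}(a), $S_a$ changes by the sum of $\Delta_a(x_j,x'_j)$ over the star of $j$, which is zero.
Since $X_a$ is large, any two $z$-frames are connected by such replacements.

For the second claim, use Lemma~\ref{l:rules}(b) to choose a $z$-frame $(u_j)$ that avoids $z'$
and a $z'$-frame $(u'_j)$ that avoids $z$, with $\Delta_a(x_j,u_j)=\Delta_a(x_j,u'_j)=0$.
By Lemma~\ref{l:rules}(c) and~(a), on the edge $\{j,j'\}$ we have
\[
\Delta_a(x_j,x_{j'})=\Delta_a(u_j,x_{j'})+\Delta_a(u'_j,x_{j'})=\Delta_a(u_j,u_{j'})+\Delta_a(u'_j,u'_{j'}).
\]
Now sum over the edges.
\end{proof}

\subsection{Verifying the inequations}
\label{ss:final}

We show that the family $w$ of Lemma~\ref{l:frames} is a solution.
Suppose that $L_C(w)=0$ for some inequation $C$.
Let $A$ be the set of those $a$ for which $X_a$ meets the scope of $C$.
Let $\bar w\in U^A$ have as its $a$-th component the sum of the $w_z$ over the elements $z\in X_a$ of the scope.
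Then $L(\bar w)=0$, where $L$ is the key or the member of $\cL$ from which $C$ is made.

Choose seventeen sites such that the common members of any two are exactly the scope of $C$.
If the scope is a pair in $X_a$, give them all the same $a$-root.
Points at three different ones of these sites are $a$-aligned for every $a\in A$.
Use sixteen of the sites for points $x_{ij}$, one for each cell, where $x_{ij}$ has position $\omega_{ij}$.
Write $\Delta=(\Delta_a)_{a\in A}$.

\medskip\noindent{\em Placing the points.}
For any $\eta\in Z\otimes U^A$, we can replace one point $x_{ij}$, keeping its site and position,
so that its differences $\Delta$ to the other fifteen points all change by $\eta$.
To do so, take $u$ at the seventeenth site and at position $\omega_{ij}$.
Add $\eta$ to $\Delta(u,x_{ij})$ by Lemma~\ref{l:rules}(b), and apply Lemma~\ref{l:rules}(a).

By Lemma~\ref{l:frames}, the six values $\Delta(x_{0j},x_{0j'})(\{j,j'\})$ have sum $\bar w$.
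By replacing $x_{0j}$, with $\eta$ supported on a triangle,
we can add the same arbitrary element to any two of the values in the star of $j$.
So we can arrange that the value at $\eps$ is $\bar w$ and the other five are zero.
Next, for $i>0$, replace $x_{ij}$ so that $\Delta(x_{0j},x_{ij})=0$.
By Lemma~\ref{l:rules}(a), every value of $\Delta$ between two of the sixteen points is now $0$ or $\bar w$.
All these values are annihilated by $L$.

\medskip\noindent{\em The parity count.}
Consider a label whose colour is that of two distinct points $x,x'$ among the sixteen.
Exactly one inequation $C'$ made from $L$ is at both of its sites.
By Lemma~\ref{l:diff}, $L_{C'}(h)$ vanishes on $E_2(\delta)$.
So shears do not change $m_{C'}$ on $E_1(\delta)\times E_2(\delta)$,
and this restriction depends only on the colour.
Call it $\mu(x,x')=\mu(x',x)$.

Take three of the points, $x,x',x''$, and a formal triangle with their colours.
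By alignment, the inequation $C'$ is the same in its three labels.
Put $\delta=\omega(x)+\omega(x')$ and $\delta'=\omega(x')+\omega(x'')$.
By the definition of a formal triangle,
\begin{equation}
\label{eq:curv}
\mu(x,x')+\mu(x',x'')+\mu(x,x'')=c(\delta,\delta')
\end{equation}
at every $(e,f)$ such that $e\times f$ contains the three cells.

For $e=\{i,i'\}$ and $f=\{j,j'\}$, with $i<i'$ and $j<j'$, let $R(e,f)$ be the value at $(e,f)$ of
\[
\mu(x_{ij},x_{ij'})+\mu(x_{ij'},x_{i'j'})+\mu(x_{ij},x_{i'j})+\mu(x_{i'j},x_{i'j'}).
\]
Add~(\ref{eq:curv}) for the two triangles with base $(x_{ij},x_{i'j'})$.
The base cancels, and Lemma~\ref{l:twist}(b) shows that $R(e,f)=1$ exactly when $e=f=\eps$.
Therefore $\sum_{e,f}R(e,f)=1$.

Now collect the same sum by pairs of points.
The pair $x_{ij},x_{ij'}$ contributes the values of $\mu(x_{ij},x_{ij'})$ at $(e,\{j,j'\})$,
for all $e$ in the star of $i$.
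These add up to zero, because $\mu(x_{ij},x_{ij'})$ is the restriction of an element of $Z\otimes Z$.
In the same way, the pair $x_{ij},x_{i'j}$ contributes zero, by summing over the star of $j$.
Therefore $\sum_{e,f}R(e,f)=0$.

This contradiction shows that $w$ is a solution, and proves Theorem~\ref{t:decode}. \qed

\section{Concluding remarks}
\label{s: conclusion}\label{s:conclusion}

For two variables, Asser's question was answered in~\cite{KT}
by finding the existence conditions of the regular objects and observing that they are closed under negation.
Corollary~\ref{c:spectra} shows that for three variables the existence conditions of the regular objects
are already arbitrary spectra.
Their closure under negation is thus equivalent to Asser's problem, which we do not settle.

Our theorem has two limitations.
The first is the auxiliary power of two.
Substituting $M=2N$ shows that every spectrum consisting of powers of two is,
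up to finitely many elements, the existence set of a polynomial table in one variable.
We do not know whether one variable suffices for all spectra.

The second is that our schemes are imprimitive and have a very large number of classes.
It would be interesting to know the least $d$ for which Corollary~\ref{c:nexp} holds,
and whether it holds for primitive schemes or for distance-regular graphs.
The case $d=2$ is the existence problem for strongly regular graphs,
about which our construction says nothing.

\end{document}
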